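\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\aA}{\mathcal A}
\newcommand{\rR}{\mathcal R}
\newcommand{\kK}{\mathcal K}
\newcommand{\lL}{\mathcal L}
\newcommand{\dD}{\mathcal D}
\newcommand{\pP}{\mathcal P}
\newcommand{\Shi}{\mathsf{Shi}}
\newcommand{\Bj}{\mathsf{Bj}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the bijection between\\
dominant Shi regions of types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

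\begin{document}
\maketitle

\begin{abstract}
Kallipoliti and Tzanaki constructed a bijection from $mn+1$ copies of the set
of dominant regions of the $m$-Shi arrangement of type $A_{n-1}$ to the
corresponding set of type $C_n$, by shifting an abacus and then doubling it.
We give a short proof of their theorem, starting from the definition of the
arrangements. The admissible shifts turn out to be the places where $mn+1$
monotone sequences cross a fixed threshold. In particular, they form a complete
residue system modulo $mn+1$. The companion bijection for lattice paths follows
from the same observation.
\end{abstract}

\section{Introduction}\label{intro}

Among the many families counted by generalized Catalan numbers is the set
$\rR^m_+(\Phi)$ of dominant regions of the $m$-Shi arrangement of a
crystallographic root system $\Phi$ \cite{Ath04}. In types $A$ and $C$ the
counts are
\[
|\rR^m_+(A_{n-1})|=\frac1{mn+1}\binom{(m+1)n}{n}
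\qquad\text{and}\qquad
|\rR^m_+(C_n)|=\binom{(m+1)n}{n}.
\]
Kallipoliti and Tzanaki \cite[Theorem 2.14]{KT} (see also \cite{KT15})
accounted for the ratio of these numbers by an explicit bijection
\[
\Bj_1:\ \rR^m_+(A_{n-1})\times\{1,\dots,mn+1\}\longrightarrow\rR^m_+(C_n).
\]
They encode the minimal alcove of a type $A$ region by an abacus, shift the
abacus by an integer $k$, and expand the result antisymmetrically to get an
alcove of type $C$. Their theorem says that exactly $mn+1$ shifts give minimal
alcoves, and that every dominant minimal alcove of type $C$ arises exactly once.

Our purpose is to prove this theorem, for the same map, by a simpler argument.
The main change is to extend the level vector of an abacus to a function $b$ on
all of $\Z$. A shift of the abacus is then a translation of $b$, and minimality
in type $A_{n-1}$ becomes the single condition
\[
b(t+mn+1)\le b(t)\qquad\text{for all }t\in\Z .
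\]
Thus $b$ decreases along every residue class modulo $mn+1$. The admissible
shifts correspond to the places where it first drops to $\lceil m/2\rceil$ or
below, so there is one in each class. This replaces the computation of the
inverse map, the case-by-case determination of the admissible shifts and their
enumeration \cite[Propositions 2.11--2.13]{KT}.

The preparation becomes shorter as well. A reflection replaces the induction on
self-conjugate tableaux in \cite[Proposition 2.6]{KT}. An intermediate value
argument replaces the case analysis of adjacent alcoves in
\cite[Theorem 2.8]{KT}, and it also proves the uniqueness of minimal alcoves,
which is quoted there. Our proofs invoke no earlier result, not even the two
counts above.

The preparatory statements themselves are known. The labelling of alcoves by
abaci is standard \cite{Shi99}, \cite[Section 8.3]{BB}. Minimal alcoves are due
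to Shi \cite{Shi87} for $m=1$, and to Athanasiadis \cite[Section 3]{Ath05} for
dominant regions and all $m$. Their abacus description is due to Fishel and
Vazirani \cite{FV} in type $A$, and to Armstrong, Hanusa and Jones
\cite[Theorem 4.5]{AHJ} in type $C$. A reader who grants these results needs
only Section~\ref{sec:bij} and the notation before it. Splitting a root in two
to bound a Shi coordinate is in the spirit of \cite{Ath05} and, for $m=1$, of
\cite{Cha}. The exchange of two entries in Proposition~\ref{prop:A} is taken
from \cite{KT}. Reading one abacus modulo both $n$ and $mn+1$ goes back to
Anderson \cite{And}. Our threshold crossings are the $(mn+1)$-generators, in the
sense of Gorsky and Mazin \cite{GM}, of the semimodule
$\{t: b(t)\le\lceil m/2\rceil\}$. We know of no earlier identification of these
generators with the admissible shifts.

After fixing notation below, we treat abaci in Section~\ref{sec:abacus} and
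minimality in Sections~\ref{sec:minA} and~\ref{sec:minC}. The main theorem is
proved in Section~\ref{sec:bij}. Section~\ref{sec:paths} deduces from it the
second bijection $\Bj_2$ of \cite{KT}.

\subsection{Preliminaries}

Throughout, $m\ge1$ and $n\ge2$ are fixed, and
\[
p=mn+1,\qquad c=\lceil m/2\rceil .
\]

\paragraph{Root systems.}
For $N\ge2$, we realize $A_{N-1}$ in $V_N=\{v\in\R^N:\sum_i v_i=0\}$, with
positive roots $\varepsilon_i-\varepsilon_j$ for $i<j$. We realize $C_n$ in
$\R^n$, with positive roots $2\varepsilon_i$ and
$\varepsilon_i\pm\varepsilon_j$ for $i<j$.

\paragraph{Regions and alcoves.}
The arrangement $\Shi^m(\Phi)$ consists of the hyperplanes $\ip v\rho=h$, where
$\rho$ is a positive root and $h$ is an integer with $-m<h\le m$. The components
of its complement are its \emph{regions}. If we allow all $h\in\Z$, the
components are the \emph{alcoves}. A region or alcove is \emph{dominant} if
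every positive root is positive on it.

An alcove is determined by its \emph{Shi coordinates}
$\kappa_\rho=\fl{\ip v\rho}$, where $v$ is any of its points and $\rho$ runs
over the positive roots. Two dominant alcoves lie in the same region exactly
when they have the same numbers $\min(\kappa_\rho,m)$. We call a dominant alcove
\emph{$m$-minimal} if each of its Shi coordinates is smallest among the alcoves
of its region. It is then the only alcove of the region that minimizes
$\sum_\rho\kappa_\rho$, the number of hyperplanes separating it from the origin.
We will see that every dominant region has such an alcove, so this is the notion
used in \cite{KT}.

\section{Dominant regions and the map $\Bj_1$}

\subsection{Abaci and their level functions}\label{sec:abacus}

An \emph{$N$-abacus} is a set $X=\{x_1<\dots<x_N\}$ of integers with one element
in each residue class modulo $N$. Its \emph{level function} $b_X:\Z\to\Z$ is
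defined by
\[
t+N\,b_X(t)\in X .
\]
Writing $X+k$ for the \emph{$k$-shift} $\{x+k:x\in X\}$, we have
\begin{equation}\label{eq:b}
b_X(t+N)=b_X(t)-1\qquad\text{and}\qquad b_{X+k}(t)=b_X(t-k).
\end{equation}
The \emph{level vector} $(b_X(1),\dots,b_X(N))$ determines $X$ and can be any
element of $\Z^N$. We call $X$ \emph{centered} if its level vector sums to zero,
that is, if $\sum_i x_i=1+\dots+N$. A shift by $1$ raises the sum of the level
vector by $1$. Hence every abacus is uniquely of the form $w+k$ with $w$
centered and $k\in\Z$. In \cite{KT} the centered abaci are the sorted base
windows, and $w+k$ is written $w_{[k]}$.

Let $\bar x$ be the mean of $X$, and let $\aA(X)$ be the dominant alcove
containing the point $\frac1N(\bar x-x_1,\dots,\bar x-x_N)$ of $V_N$. It is
unchanged by shifts of $X$. Its Shi coordinate at $\varepsilon_i-\varepsilon_j$
is
\[
\kappa_{ij}=\fl{(x_j-x_i)/N},
\]
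so this is the labelling of alcoves in \cite[Proposition 2.1]{KT}.

\begin{lemma}\label{lem:label}
The map $w\mapsto\aA(w)$ is a bijection from centered $N$-abaci to dominant
alcoves of type $A_{N-1}$.
\end{lemma}

\begin{proof}
Let $v$ be a point of a dominant alcove. The fractional parts of
$-v_1,\dots,-v_N$ are distinct. Suppose that the fractional part of $-v_i$ is
the $r_i$-th smallest, and put $x_i=N\fl{-v_i}+r_i$. Then
$\fl{(x_j-x_i)/N}=\fl{v_i-v_j}$ for all $i,j$. So the $x_i$ increase and form an
abacus of the given alcove, which we can center by a shift.

For injectivity, note that the remainders of $x_j-x_i$ modulo $N$ run through
$0,\dots,N-1$ as $j$ varies. If $X$ is centered and $v\in\aA(X)$, then
\[
\sum_j\fl{v_i-v_j}=\sum_j\fl{\frac{x_j-x_i}{N}}=\bar x-x_i-\frac{N-1}2=1-x_i ,
\]
so the alcove determines $X$.
\end{proof}

\subsection{A criterion for $m$-minimality}\label{sec:minA}

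We call an $N$-abacus $X$ \emph{flush} (short for ``$(mN+1)$-flush''
\cite{AHJ}) if
\begin{equation}\label{eq:flush}
b_X(t+1)-b_X(t)\le m\qquad\text{for all }t\in\Z .
\end{equation}
By \eqref{eq:b}, this property is invariant under shifts, and it is enough to
check it for $0\le t<N$.

\begin{proposition}\label{prop:A}
Every dominant region of $\Shi^m(A_{N-1})$ has an $m$-minimal alcove, and
$\aA(X)$ is $m$-minimal if and only if $X$ is flush.
\end{proposition}

\begin{proof}
Write $b=b_X$. Suppose that $X$ is flush, and let $v$ be any point of the region
containing $\aA(X)$. To prove that $\aA(X)$ is $m$-minimal, we show that
$v_i-v_j>\kappa_{ij}$ for all $i<j$, by induction on $\kappa_{ij}$. If
$\kappa_{ij}\le m$, this is one of the inequalities defining the region.

Otherwise, write $x_j=x_i+d+N\kappa_{ij}$ with $0<d<N$. Then $b(x_i)=0$ and
$b(x_i+d)=\kappa_{ij}>m$. Since $b$ rises by at most $m$ at each step, there is
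a $t$ with $x_i<t<x_i+d$ and $0<b(t)\le m$. The element $x_l=t+Nb(t)$ of $X$
then lies between $x_i$ and $x_j$, and
\[
\kappa_{il}=b(t),\qquad \kappa_{lj}=\kappa_{ij}-b(t).
\]
Both numbers are less than $\kappa_{ij}$. By induction, $v_i-v_l>\kappa_{il}$
and $v_l-v_j>\kappa_{lj}$, and we add these two inequalities.

Now suppose that $X$ is not flush. Then it has elements $x,y$ with $y-x=hN+1$
and $h>m$. Replacing them by $x+1$ and $y-1$ exchanges their residues, so it
gives another abacus. The Shi coordinate of this pair drops from $h$ to
$h-1\ge m$. Every other difference of two elements changes by at most $1$ and is
not a multiple of $N$ either before or after. Hence the order of the elements
and all other Shi coordinates are unchanged. We have found an alcove of the same
region with a smaller coordinate sum, so $\aA(X)$ is not $m$-minimal.

Finally, take an alcove of smallest coordinate sum in a given dominant region.
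It has an abacus by Lemma~\ref{lem:label}. This abacus is flush by the previous
paragraph, so the alcove is $m$-minimal.
\end{proof}

\subsection{Switching to type $C$}\label{sec:minC}

Consider the involution $\sigma(v_1,\dots,v_{2n})=(-v_{2n},\dots,-v_1)$ of
$V_{2n}$. We identify its fixed space $F$ with $\R^n$ through the first $n$
coordinates. The positive roots of $A_{2n-1}$ are permuted by $\sigma$, and
their restrictions to $F$, as linear forms, are exactly the positive roots of
$C_n$. Hence the dominant alcoves and regions of type $C_n$ are the nonempty
intersections with $F$ of those of type $A_{2n-1}$, and intersecting with $F$
preserves Shi coordinates. This is the identification made in \cite{KT} by means
of self-conjugate tableaux.

\begin{definition}[{\cite[Definition 2.9]{KT}}]
Let $Y$ be an $n$-abacus with level vector $(\gamma_1,\dots,\gamma_n)$. Its
\emph{antisymmetric expansion} $\alpha(Y)$ is the centered $2n$-abacus with
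level vector $(\gamma_1,\dots,\gamma_n,-\gamma_n,\dots,-\gamma_1)$. We write
$\aA_C(Y)=\aA(\alpha(Y))\cap F$.
\end{definition}

\begin{proposition}\label{prop:C}
The map $Y\mapsto\aA_C(Y)$ is a bijection from all $n$-abaci to dominant alcoves
of type $C_n$. Every dominant region of $\Shi^m(C_n)$ has an $m$-minimal alcove,
and $\aA_C(Y)$ is $m$-minimal if and only if $\alpha(Y)$ is flush.
\end{proposition}

\begin{proof}
The map $\sigma$ permutes the dominant alcoves of type $A_{2n-1}$, and also the
dominant regions. One of these sets meets $F$ if and only if it is
$\sigma$-stable, since a stable convex set contains the midpoint of $v$ and
$\sigma v$ for each of its points $v$.

If $X$ is a centered $2n$-abacus with level vector
$(\beta_1,\dots,\beta_{2n})$, then $\sigma\aA(X)=\aA(2n+1-X)$, and $2n+1-X$ is
the centered abacus with level vector $(-\beta_{2n},\dots,-\beta_1)$. By
Lemma~\ref{lem:label}, $\aA(X)$ is therefore stable exactly when $X=\alpha(Y)$
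for some $Y$. This proves the first assertion.

The $m$-minimal alcove of a stable region $\rR$ is itself stable, because it is
unique and $\sigma$ only permutes Shi coordinates. Its intersection with $F$ is
then the $m$-minimal alcove of $\rR\cap F$. Now apply Proposition~\ref{prop:A}.
\end{proof}

\subsection{Admissible shifts and the bijection}\label{sec:bij}

We now know that $\rR^m_+(A_{n-1})$ is indexed by the centered flush $n$-abaci
$w$, and $\rR^m_+(C_n)$ by the $n$-abaci $Y$ with $\alpha(Y)$ flush. It remains
to compare the two conditions.

\begin{lemma}\label{lem:key}
Let $Y$ be an $n$-abacus. Then $\alpha(Y)$ is flush if and only if $Y$ is flush
and
\[
b_Y(1)\le c<b_Y(1-p).
\]
\end{lemma}

\begin{proof}
Put $\gamma_i=b_Y(i)$. For $\alpha(Y)$, the increments in \eqref{eq:flush} are
$2\gamma_1-1$ at $t=0$, $-2\gamma_n$ at $t=n$, and $\gamma_{i+1}-\gamma_i$ at
$t=i$ and $t=2n-i$, for $1\le i<n$. So $\alpha(Y)$ is flush if and only if
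\begin{equation}\label{eq:C}
\gamma_1\le c,\qquad \gamma_n\ge c-m,\qquad
\gamma_{i+1}-\gamma_i\le m\quad(1\le i<n).
\end{equation}
As $b_Y(1-p)=\gamma_n+m+1$, the first two inequalities say that
$b_Y(1)\le c<b_Y(1-p)$. They imply $b_Y(1)-b_Y(0)=\gamma_1-\gamma_n-1\le m$.
Given this, the remaining inequalities say that $Y$ is flush.
\end{proof}

As in \cite{KT}, the \emph{$m$-admissible set} $\kK_m(w)$ of a centered flush
$n$-abacus $w$ consists of the integers $k$ for which $\aA_C(w+k)$ is
$m$-minimal.

\begin{theorem}\label{thm:main}
Let $\rR\in\rR^m_+(A_{n-1})$ have $m$-minimal alcove $\aA(w)$, with $w$
centered.
\begin{enumerate}
\item[\rm(i)] The set $\kK_m(w)$ has exactly one element in each residue class
modulo $mn+1$. In particular, we can write
$\kK_m(w)=\{k_1<\dots<k_{mn+1}\}$.
\item[\rm(ii)] Let $\Bj_1(\rR,i)$ be the region whose $m$-minimal alcove is
$\aA_C(w+k_i)$. Then $\Bj_1$ is a bijection from
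$\rR^m_+(A_{n-1})\times\{1,\dots,mn+1\}$ to $\rR^m_+(C_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $b=b_w$. Every shift of $w$ is flush. By Proposition~\ref{prop:C},
Lemma~\ref{lem:key} and \eqref{eq:b}, an integer $k$ is thus admissible if and
only if $t=1-k$ satisfies
\begin{equation}\label{eq:cross}
b(t)\le c<b(t-p).
\end{equation}
Since $w$ is flush, $b(t+p)=b(t+1)-m\le b(t)$ for all $t$. So $b$ is weakly
decreasing along each residue class modulo $p$, and by \eqref{eq:b} it runs from
$+\infty$ to $-\infty$. Hence \eqref{eq:cross} has exactly one solution in each
class.

(ii) Every $n$-abacus $Y$ is uniquely $w+k$ with $w$ centered. If $\alpha(Y)$ is
flush, then $Y$ is flush by Lemma~\ref{lem:key}, and hence so is $w$. Therefore
$(w,k)\mapsto w+k$ is a bijection from the pairs with $w$ centered and flush and
$k\in\kK_m(w)$ to the abaci $Y$ with $\alpha(Y)$ flush. By
Propositions~\ref{prop:A} and~\ref{prop:C}, this is the claim.
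\end{proof}

The proof also gives the inverse map: $k$ is the sum of the level vector of $Y$,
and $w=Y-k$. By (i), the $mn+1$ copies of a region may be labelled by
$k\bmod p$ instead of $i$. This label can be read from $Y$ without computing the
admissible set.

\begin{example}
Take $n=4$ and $m=2$, so that $p=9$ and $c=1$. Let $w=\{-1,1,2,8\}$, whose level
vector is $(0,0,-1,1)$. We write the values of $b_w$ in rows of length $9$ and
box the first entry of each column that is at most $c$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|ccccccccc}
t=-17,\dots,-9 & 4&6&4&4&3&5&3&3&2\\
t=-8,\dots,0 & 4&2&2&\boxed{1}&3&\boxed{1}&\boxed{1}&\boxed{0}&2\\
t=1,\dots,9 & \boxed{0}&\boxed{0}&\boxed{-1}&1&\boxed{-1}&-1&-2&0&\boxed{-2}
\end{array}
\]
The boxes are at $t=1,2,3,-5,5,-3,-2,-1,9$. Taking $k=1-t$ gives
$\kK_2(w)=\{-8,-4,-2,-1,0,2,3,4,6\}$, in agreement with \cite[Appendix B]{KT}.
\end{example}

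\section{Lattice paths and the map $\Bj_2$}\label{sec:paths}

Let $\lL^m_n$ be the set of north-east lattice paths from $(0,0)$ to $(mn,n)$.
We record a path $\pP$ by the abscissas $0\le s_1\le\dots\le s_n\le mn$ of its
north steps, so that a path is a multiset of $n$ residues modulo $p$. The set
$\dD^m_n$ of $m$-Dyck paths is defined by $s_i\le m(i-1)$ for all $i$. Adding
$j$ to every $s_i$ modulo $p$, and sorting, gives a path $\pP+j$. This defines
an action of $\Z/p\Z$ on $\lL^m_n$. The second bijection of
\cite[Theorem 3.3]{KT} is
\[
\Bj_2:\ \dD^m_n\times\{0,\dots,mn\}\longrightarrow\lL^m_n,
\qquad(\pP,j)\longmapsto\pP+j .
\]
Its bijectivity is a form of the cycle lemma \cite{DM}. We show that it is also
a consequence of Theorem~\ref{thm:main}.

For an $n$-abacus $Y$, put
\[
s_Y(t)=m(t-1)+c-b_Y(t),\qquad \pP(Y)=(s_Y(1),\dots,s_Y(n)).
\]
The inequalities \eqref{eq:C} say exactly that $\pP(Y)\in\lL^m_n$. So
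$Y\mapsto\pP(Y)$ identifies $\rR^m_+(C_n)$ with $\lL^m_n$; for earlier
bijections between these sets, see \cite{KT15}, or \cite{AHJ} combined with
\cite{FMS}. Together with Theorem~\ref{thm:main}, this recovers both counts of
Section~\ref{intro}.

\begin{theorem}
Under this identification, the sets $\{\Bj_1(\rR,i):1\le i\le p\}$, for
$\rR\in\rR^m_+(A_{n-1})$, are the orbits of $\Z/p\Z$ on $\lL^m_n$. Each of them
contains exactly one $m$-Dyck path. In particular, $\Bj_2$ is a bijection.
\end{theorem}

\begin{proof}
Let $w$ be the centered flush abacus of $\rR$. By \eqref{eq:b},
\[
s_w(t+n)=s_w(t)+p\qquad\text{and}\qquad s_{w+k}(t)=s_w(t-k)+mk .
\]
Hence $\pP(w+k)=\pP(w)+mk$ as multisets of residues modulo $p$. Since $m$ is
coprime to $p$, Theorem~\ref{thm:main}(i) shows that $mk$ runs through all
residues as $k$ runs through $\kK_m(w)$. So the paths coming from $\rR$ form an
orbit. By Theorem~\ref{thm:main}(ii), these orbits have $p$ elements each and
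partition $\lL^m_n$.

For a flush $Y$ with level vector $(\gamma_1,\dots,\gamma_n)$, the sequence
$\pP(Y)$ is an $m$-Dyck path if and only if $\gamma_1=c$ and $\gamma_i\ge c$ for
all $i$. This means that $\min Y=1+nc$, which holds for exactly one shift $Y$ of
$w$.
\end{proof}

\end{document}
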